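# On the Littlewood–Offord problem for balls of large radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large radius $\Delta$ and all $n\ge n_0(\Delta)$, we determine exactly how many of the $2^n$ signed sums of $n$ vectors of length at least one in Hilbert space can lie in a closed ball of radius $\Delta$. The formula also holds on more than half of every unit interval of smaller radii, but it fails just below $\Delta=2$. In the plane we find the exact maximum, for large $n$, for a set of radii of density one.

## 1. Introduction

Littlewood and Offord [11] asked how many of the sums $\sum_{i=1}^n\varepsilon_ia_i$, with each $\varepsilon_i=\pm1$, can lie in a ball of given radius. Let $p_d(n,\Delta)$ be the largest possible proportion, over all $a_1,\dots,a_n\in\mathbf R^d$ of length at least one and all closed balls of radius $\Delta$. Throughout we write
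$$r=\lfloor\Delta\rfloor,\qquad s=r+1,\qquad R=\Delta^2-r^2,\qquad j=\lfloor R\rfloor,$$
and $S(n,s)$ is the sum of the $s$ largest binomial coefficients $\binom ni$.

Erdős [3] proved that $p_1(n,\Delta)=2^{-n}S(n,s)$. For $\Delta<1$ this was extended to the plane by Katona [7] and Kleitman [8], and to all dimensions by Kleitman [9]. Larger radii proved harder. After work of Kleitman [10], Griggs [5] and others, Frankl and Füredi [4] showed that $p_d(n,\Delta)=(1+o(1))2^{-n}S(n,s)$ for fixed $d$ and $\Delta$. They conjectured that the error term vanishes for large $n$ when $R<1$, and proved this for $s=2,3$. Tao and Vu [15] proved the conjecture for all $s$ and $n\ge n_0(d,\Delta)$. See [13] for a survey.

The condition $R<1$ covers only about $1/(2r)$ of the interval $[r,r+1)$. Apart from some small radii studied in [10], we know of no exact results beyond it. Kleitman, and Frankl and Füredi, noticed that beyond it the one-dimensional value can be beaten by making one vector orthogonal to the others (see [15]).

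Their example extends at once. Take $n-j$ copies of $e_1$ together with $e_2,\dots,e_{j+1}$. Since $r^2+j\le\Delta^2$, a ball can contain $s$ consecutive values of the first coordinate with every choice of the last $j$ signs. This gives the proportion $2^{j-n}S(n-j,s)$.

We show that this construction is optimal for every sufficiently large radius, and for every radius with $R<r+1$, once $n$ exceeds a threshold independent of the dimension. Some restriction on small radii is necessary, as an example in Section 3 shows. We do not determine the answer on the bounded set of radii that remains.

The proof first shows that nearly all the vectors are close to one vector $a$, so that the sums lie along parallel chains. The other vectors shift these chains. A vector that always moves the part of the chain inside the ball is absorbed by a counting form of Kleitman's exchange between two parallel chains [9]. The difficulty lies with vectors that move it only sometimes, because their shifts wrap around modulo $2a$. For large radii we show that such vectors cost more than they gain.

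## 2. The main result

**Theorem 1.** *There is an absolute constant $\Delta_0$ with the following property. Suppose that $\Delta\ge\Delta_0$ or that $\Delta^2<r^2+r+1$. Then for all $n\ge n_0(\Delta)$ and all $d>j$,*
$$p_d(n,\Delta)=2^{j-n}S(n-j,s).$$
*In particular, this is the exact maximum in infinite-dimensional Hilbert space.*

*Proof.* The lower bound was given above. Kleitman's theorem [9] says that if $m$ vectors, in any dimension, are longer than $\Delta$, then at most $\binom m{\lfloor m/2\rfloor}$ of their signed sums lie in a closed ball of radius $\Delta$. This settles $r=0$, so let $r\ge1$.

Signs are independent and uniform, $X=\sum\varepsilon_ia_i$, and $B$ is a closed ball of radius $\Delta$. No constant below depends on $d$.

Let $b_m(t)$ be the probability that $m$ signs have sum $t$. For $t\equiv m+r\pmod 2$ put
$$h_m(t)=b_m(t-r)+b_m(t-r+2)+\dots+b_m(t+r).$$
This even function has maximum $H_m=2^{-m}S(m,s)$, attained at $t=0$ or $t=1$. Pascal's rule gives
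$$h_{m+1}(t)=\tfrac12\bigl(h_m(t-1)+h_m(t+1)\bigr),\tag{1}$$
so $H_m$ is nonincreasing. For bounded $k$ and $t$ of the right parity, Stirling's formula gives
$$b_{n-k}(t)=\sqrt{\frac2{\pi n}}\Bigl(1+\frac{k-t^2-1/2}{2n}+O(n^{-2})\Bigr).$$
Hence, with $c_s$ depending only on $s$,
$$h_{n-k}(t)=s\sqrt{\frac2{\pi n}}\Bigl(1+\frac{k-t^2-c_s}{2n}+O(n^{-2})\Bigr).\tag{2}$$
Also, if $n-m$ is bounded, $b=\max_tb_m(t)$, and $T$ is a fixed positive integer, then for large $n$,
$$H_n\ge\Bigl(s-\frac Cn\Bigr)b,\qquad b_m(t)\le\Bigl(1-\frac{T^2}{3n}\Bigr)b\quad\text{for }|t|>T,\tag{3}$$
where $C$ does not depend on $T$.

We begin with a dimension-free form of the Fourier argument of Halász [6] and Tao and Vu [15]. The angle between two vectors will mean the angle between the lines they span.

**Lemma 1.** *Let $(i,i')$ be a random pair of indices such that $a_i$ and $a_{i'}$ always make an angle at least $\varphi>0$. Suppose that $i$ takes each value with probability at most $1/N$, and $i'$ with probability at most $1/N'$. Then $\mathbf P(X\in B)\le C(\Delta,\varphi)/\sqrt{NN'}$.*

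*Proof.* Let $c$ be the center of $B$ and let $g$ be a standard Gaussian vector. Then
$$e^{-\Delta^2/2}\,\mathbf P(X\in B)\le\mathbf E\,e^{-|X-c|^2/2}\le\mathbf E_g\prod_\nu|\cos\langle g,a_\nu\rangle|\le\mathbf E_g\exp\Bigl(-\frac12\sum_\nu\sin^2\langle g,a_\nu\rangle\Bigr).$$
By the hypothesis and Jensen's inequality, this is at most
$$\mathbf E_{i,i'}\mathbf E_g\exp\Bigl(-\frac N4\sin^2\langle g,a_i\rangle-\frac{N'}4\sin^2\langle g,a_{i'}\rangle\Bigr).$$
A normal variable $\xi$ with standard deviation at least $\sin\varphi$ has density $O_\varphi(1)$ modulo $\pi$. Therefore $\mathbf E\exp(-\frac N4\sin^2\xi)=O_\varphi(N^{-1/2})$. Apply this first to $\langle g,a_{i'}\rangle$ conditioned on $\langle g,a_i\rangle$, and then to $\langle g,a_i\rangle$. $\square$

**Lemma 2.** *Let $\theta>0$. If $n$ is large and $\mathbf P(X\in B)\ge H_n$, then there is a vector $a$ with $|a|\ge1$ such that all but $O_{\Delta,\theta}(1)$ of the $a_i$ are within distance $\theta$ of $a$ or $-a$.*

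*Proof.* We first observe that, for fixed $\varphi>0$, a probability $\Omega(n^{-1/2})$ in a ball of bounded radius forces all but $O(1)$ vectors to lie within angle $2\varphi$ of one line. Indeed, if half of all ordered pairs made an angle at least $\varphi$, Lemma 1 would give probability $O(1/n)$. So some vector is within angle $\varphi$ of at least $n/2$ vectors. Pair these with the $N'$ vectors at angle at least $2\varphi$ from it. Lemma 1 then gives $N'=O(1)$.

After changing signs, we thus have a unit vector $u$ and a set $M$ of $m=n-O(1)$ indices with $\langle a_i,u\rangle>\Delta/s$. Fix the signs outside $M$ so that the conditional probability of $X\in B$ is at least $H_n$. Let $f_t$ be this probability given also that $\sum_M\varepsilon_i=t$.

A maximal chain in $\{\pm1\}^M$ has at most $s$ points with $X\in B$. Averaging over chains, as in Lubell [12], gives $\sum f_t\le s$. Since $\sum f_tb_m(t)\ge H_n$, we get from (3) that $\sum_{|t|>T}f_t\le3C/T^2\le1$ for a suitable constant $T$. So, with conditional probability at least $H_n-b=\Omega(n^{-1/2})$, we have both $X\in B$ and $|\sum_M\varepsilon_i|\le T$.

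The opening observation therefore applies to the vectors $(a_i,1)\in\mathbf R^{d+1}$, $i\in M$. For any fixed $\varphi'>0$, all but $O(1)$ of them are within angle $\varphi'$ of one another. Fewer than $n/2$ of the $a_i$ are longer than $\Delta$, since otherwise Kleitman's theorem would give
$$\mathbf P(X\in B)\le(\sqrt2+o(1))\sqrt{2/(\pi n)}<H_n.$$
So one of these nearly parallel vectors is $(a,1)$ with $1\le|a|\le\Delta$. If $\varphi'$ is small in terms of $\Delta$ and $\theta$, every $(a_i,1)$ within angle $\varphi'$ of it has $|a_i-a|\le\theta$. $\square$

We next reduce the problem to a finite one. A *pattern* of dimension $k\ge0$ is a function $\ell:\{\pm1\}^k\to\mathbf Z$ whose values all have the same parity. It is *realizable with radius $\rho$* in $\mathbf R^d$ if there are vectors $a,v_1,\dots,v_k$ of length at least one, with $\langle v_i,a\rangle\ge0$, and a vector $c$, such that
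$$\Bigl|c+\sum\varepsilon_iv_i-(\ell(\varepsilon)\pm r)a\Bigr|\le\rho\quad\text{for all $\varepsilon$ and both signs.}\tag{4}$$
It is *feasible* if this holds with $\rho=\Delta$. Adding a constant to $\ell$ does not affect realizability.

On an edge of the cube in direction $i$, superscripts $+$ and $-$ denote values at the ends $\varepsilon_i=1$ and $\varepsilon_i=-1$. The edge is *flat* if $\ell^+=\ell^-$. A pattern is *reduced* if every direction has a flat edge.

**Lemma 3.** *For each $\Delta\ge1$ there is a finite set $\mathcal L$ of reduced patterns such that, for $n\ge n_0(\Delta)$ and every $d$,*
$$p_d(n,\Delta)=\max\ \mathbf E\,h_{n-k}(\ell).$$
*The maximum is over those $\ell\in\mathcal L$ that are feasible in $\mathbf R^d$ and satisfy $\ell\equiv n-k+r\pmod2$, where $k$ is the dimension of $\ell$.*

*Proof.* Given such a pattern, take $v_1,\dots,v_k$ and $n-k$ copies of $a$. By (4) and convexity, the signed sum lies in the ball centered at $-c$ whenever the last $n-k$ signs have sum within $r$ of $-\ell(\varepsilon)$. This gives the lower bound.

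For the upper bound we may assume $P:=\mathbf P(X\in B)\ge H_n$. Let $\theta\le\frac12$ be a small positive number, to be chosen in terms of $\Delta$ alone, with $s(1-\theta)>\Delta$. Apply Lemma 2 and change signs. Then $m=n-J$ of the vectors are within $\theta$ of $a$, where $J=O_{\Delta,\theta}(1)$. The others, $v_1,\dots,v_J$, satisfy $\langle v_i,a\rangle\ge0$.

For an ordering of the $m$ vectors near $a$, let $x_t$ be their signed sum in which just the first $(m+t)/2$ signs are positive. Then
$$|x_t-x_{t'}-(t-t')a|\le\theta|t-t'|.\tag{5}$$
For $\varepsilon\in\{\pm1\}^J$, let $I(\varepsilon)=\{t:x_t+\sum\varepsilon_iv_i\in B\}$. The average over all orderings of $\mathbf E_\varepsilon\sum_{t\in I(\varepsilon)}b_m(t)$ is $P$. Fix an ordering for which this quantity is at least $P$.

By (5), two elements of $I(\varepsilon)$ differ by at most $2r$, so $|I(\varepsilon)|\le s$. If some $I(\varepsilon)$ had fewer than $s$ elements, then $P\le(s-2^{-J})b$. If some $I(\varepsilon)$ had an element with $|t|>T$, then $P\le(s-2^{-J}T^2/(3n))b$. For a large constant $T$, both contradict (3). Hence each $I(\varepsilon)$ consists of $s$ consecutive levels, centered at a bounded integer which we call $-\ell(\varepsilon)$. Thus
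$$P\le\mathbf E\,h_m(\ell).$$

Consider an edge in direction $i$, and put $N=r-(\ell^+-\ell^-)/2$. Compare the point of $B$ at level $-\ell^++r$ over its upper end with the point at level $-\ell^--r$ over its lower end. By (5),
$$|v_i+Na|\le\Delta+\theta|N|.\tag{6}$$
This excludes $N\ge s$, so $\ell^+\ge\ell^-$.

Now we make the exchange. If $\ell^+\ge\ell^-+2$, then for large $n$,
$$h_m(\ell^+)+h_m(\ell^-)\le h_{m+1}(\ell^+-1)+h_{m+1}(\ell^-+1).$$
When $\ell^+=\ell^-+2$, this is an equality by (1). Otherwise (2) shows that the right side exceeds the left by
$$s\sqrt{\frac2{\pi n}}\Bigl(\frac{\ell^+-\ell^--2}{n}+O(n^{-2})\Bigr)>0.$$
So if direction $i$ has no flat edge, we may pass to one of the two patterns $\ell|_{\varepsilon_i=1}-1$ and $\ell|_{\varepsilon_i=-1}+1$, replacing $m$ by $m+1$, without decreasing our bound. Repeat this as long as possible. We end with a reduced pattern $\ell'$ of some dimension $k$, with $P\le\mathbf E\,h_{n-k}(\ell')$. It is the restriction of $\ell$ to a face, plus a bounded constant, and it has the required parity.

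It remains to choose $\theta$ so that $\ell'$ is feasible. For each surviving direction $i$, a flat edge and (6) give
$$|v_i+ra|\le\Delta+r\theta\le(\Delta+s)/2<s$$
when $\theta$ is small. If $\psi$ is the angle between $v_i$ and $a$, then $|v_i+ra|^2\ge1+r^2+2r\cos\psi$. Hence $\psi\ge2\gamma$ for some $\gamma=\gamma(\Delta)>0$. For small $\theta$, each surviving $v_i$ thus makes an angle at least $\gamma$ with each of the $n-J$ vectors near $a$. Lemma 1 gives $k\le k_0(\Delta)$, a bound *independent of $\theta$*.

We also have $|v_i|<s$, so (6) gives $|N|\le4s$ on every surviving edge. Therefore $\ell'$ varies by at most $10sk_0$. Up to an additive constant, it lies in a finite list depending only on $\Delta$. By (5) it is realizable in $\mathbf R^d$ with radius $\Delta+(10sk_0+r)\theta$.

The radii with which a given pattern is realizable in $\mathbf R^d$ form a closed set, because (4) bounds $a$, the $v_i$ and $c$. This set depends on $d$ only through $\min(d,k+2)$. So there is a $\tau(\Delta)>0$ such that any pattern of our list that is realizable in $\mathbf R^d$ with radius $\Delta+\tau$ is feasible there. Choose $\theta$ with $(10sk_0+r)\theta\le\tau$. The dimension and values of $\ell'$ are now bounded in terms of $\Delta$, which gives the finite set $\mathcal L$. $\square$

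By (2), patterns are compared to first order by their *gain*
$$G(\ell)=k-\mathbf E\,\ell^2.$$

**Lemma 4.** *Let $\ell$ be reduced, feasible and nonconstant. Then $R\ge r+1$. If $r$ exceeds an absolute constant, then also $G(\ell)<R-2$.*

*Proof.* Take vectors as in (4), let $\lambda=|a|$, and write
$$v_i=\alpha_ia+w_i,\qquad c+\sum\varepsilon_iv_i-\ell(\varepsilon)a=z(\varepsilon)a+W(\varepsilon),$$
with $w_i$ and $W$ orthogonal to $a$. Then $W$ is a constant plus $\sum\varepsilon_iw_i$. Also $z=y-\ell$, where $y$ is a constant plus $\sum\alpha_i\varepsilon_i$. Condition (4) reads $\lambda^2(r+|z|)^2+|W|^2\le\Delta^2$, so
$$|z|\le\Delta-r<1,\qquad|W|^2\le R-2r|z|,\qquad|W|^2\le2s(1-|z|).\tag{7}$$
Thus $|z|$ is the distance from $y$ to the integers with the parity of $\ell$, and $1-|z|$ is its distance to the integers of the other parity.

A flat edge in direction $i$ has an end with $|z|\ge\alpha_i$. Hence $\lambda(r+\alpha_i)<s$, and $\beta_i:=1-\alpha_i$ lies in $(0,1]$. Since $|z^+-z^-|<2$, every edge in direction $i$ satisfies either
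$$\ell^+=\ell^-,\quad z^+-z^-=2\alpha_i,\qquad\text{or}\qquad\ell^+=\ell^-+2,\quad z^+-z^-=-2\beta_i.\tag{8}$$
As $\ell$ is reduced and nonconstant, some direction $i$ has edges of both kinds. By (4) they give $|v_i+ra|\le\Delta$ and $|v_i-sa|\le\Delta$. The identity
$$s|v_i+ra|^2+r|v_i-sa|^2=(r+s)(|v_i|^2+rs|a|^2)$$
yields $\Delta^2\ge1+rs$, which is the first assertion.

We record three estimates valid for all $r\ge1$. Put $x=\lambda\alpha_i$. Then $0\le\lambda-1<(1-x)/r$ and $|w_i|^2\ge1-x^2$, so
$$\beta_i\le1-\alpha_i^2\le1-x^2+2(\lambda-1)x^2\le\Bigl(1+\frac1r\Bigr)|w_i|^2.\tag{9}$$
On a face $Q$ spanned by a set $F$ of directions, the mean of $|W|^2$ is at least $\sum_F|w_i|^2$. Since $R\le3r$, (7) and (9) give
$$\sum_{i\in F}(1-\alpha_i^2)\le R+3-2r\,\mathbf E_Q|z|.\tag{10}$$
Finally, let $q_i$ be the proportion of flat edges in direction $i$, and put $g_i=1-(1-q_i)^2$. We have $\mathbf E[\varepsilon_i\ell]=1-q_i=\alpha_i-\mathbf E[\varepsilon_iz]$. This and Bessel's inequality give
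$$G\le\sum g_i,\qquad g_i\le\min(1,2q_i),\qquad g_i\le1-\alpha_i^2+2\alpha_i\mathbf E[\varepsilon_iz].\tag{11}$$

From now on $r$ is large, and $o(1)$ refers to $r\to\infty$, uniformly in the pattern. Order the directions so that $\beta_1\ge\beta_2\ge\cdots$, and let $K=r^{3/2}$. We claim that
$$q_i\le\exp(-i^{1/7})\quad\text{for }i>K.\tag{12}$$
By (8), both ends of a flat edge in direction $i$ lie in the set $A=\{1-|z|<2\beta_i\}$. So $A$ is nonempty and $q_i\le\mathbf P(A)$. Note that flipping $\varepsilon_\nu$ changes $y$ by $\pm2\beta_\nu$ modulo $2$. Group the indices $\nu\le i$ into classes according to the dyadic interval $(\mu,2\mu]$ containing $\beta_\nu$, and let $N=\lceil i^{5/6}\rceil$.

Suppose first that every class has fewer than $N$ members, so that at least $i^{1/6}$ classes are nonempty. Discard the first three and last three of these, and choose an index from every third remaining class. The chosen $\beta_\nu$ lie in $[4\beta_i,\frac18]$, and successive ones have ratio at least $4$. Flipping a nonempty set of the chosen signs therefore changes $y$, modulo $2$, by an amount of absolute value between $\frac{16}3\beta_i$ and $\frac13$. It cannot take a point of $A$ to another. Hence $\mathbf P(A)\le2^{-(i^{1/6}-6)/3}$, which gives (12).

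Otherwise there is a set $D$ of $N$ indices with $\beta_\nu\in(\mu,2\mu]$, where $\beta_i\le2\mu$. Let $\emptyset\ne U\subseteq D$. On the face spanned by $U$ through a point of $A$, we have $1-|z|\le8\mu|U|$, and so $|W|^2\le16s\mu|U|$. Comparing antipodal points of this face gives
$$\Bigl|\sum_{\nu\in U}\pm w_\nu\Bigr|^2\le16s\mu|U|\quad\text{for all signs.}$$
Consequently, for any unit vector $e$, the $t$th largest of the numbers $\langle w_\nu,e\rangle^2$, $\nu\in D$, is at most $16s\mu/t$. Their sum is at most $L^2:=16s\mu(1+\log N)$.

Fix the signs outside $D$ arbitrarily. Then $|W|$ is a convex $L$-Lipschitz function on $\mathbf R^D$, and by (9) its mean square is at least $N\mu/2$. Talagrand's inequality [14] states that a convex $L$-Lipschitz function $f$ of independent uniform signs, with median $M$, satisfies
$$\mathbf P(|f-M|\ge t)\le4\exp\bigl(-t^2/(16L^2)\bigr).$$
In particular $\mathbf E(f-M)^2\le64L^2$, so the median of $|W|$ is at least $\sqrt{N\mu/2}-8L$. On $A$, however, $|W|^2\le8s\mu\le L^2$. Since $s\le2i^{2/3}$, we have $N\mu/L^2\ge i^{1/6}/(32(1+\log N))$, which is large. So on $A$ the function $|W|$ is at least $\frac12\sqrt{N\mu}$ below its median. Hence $\mathbf P(A)\le4\exp(-N\mu/(64L^2))$, and (12) follows again.

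By (12), $\sum_{i>K}g_i=o(1)$. We finish in two cases.

*Case 1: $\mathbf E|z|\ge6/r$.* Let $Y=\sum_{i\le K}\alpha_i\varepsilon_i$. Then $|Y|\le K$, and Hoeffding's inequality gives $\mathbf P(|Y|>r/2)\le2e^{-\sqrt r/8}$. Therefore $2\mathbf E[Yz]\le r\mathbf E|z|+o(1)$. By (10) and (11),
$$G\le R+3-r\mathbf E|z|+o(1)\le R-3+o(1)<R-2.$$

*Case 2: $\mathbf E|z|<6/r$.* By (8), $\min(\alpha_i,\beta_i)\le\mathbf E|z|<6/r$ for every $i$. Let $F=\{i:\alpha_i<6/r\}$. By (10), $|F|\le3r$. If $i\notin F$, both ends of a flat edge in direction $i$ have $|z|>1-2\beta_i>\frac12$, so $q_i\le12/r$. Thus
$$\sum_{i\notin F}g_i\le24K/r+o(1)\le25\sqrt r.$$

We claim that $\sum_F\alpha_i\le\frac18$. If not, choose $F'\subseteq F$ with $\frac18<\sum_{F'}\alpha_i\le\frac16$. On a face spanned by $F'$, the function $y$ varies by at most $\frac13$. If $\ell$ is not constant on this face, then $|z|\ge\frac23$ throughout it. If $\ell$ is constant, then by Khintchine's inequality the mean of $|z|$ on the face is at least
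$$\mathbf E\Bigl|\sum_{F'}\alpha_i\varepsilon_i\Bigr|\ge\Bigl(\frac13\sum_{F'}\alpha_i^2\Bigr)^{1/2}\ge\frac1{24\sqrt r}.$$
Averaging over these faces contradicts $\mathbf E|z|<6/r$, and the claim follows.

Some direction has edges of both kinds in (8), so some point has $|z|\ge\frac12$. By the claim, $|z|\ge\frac14$ on the whole face spanned by $F$ through this point. Now (10) gives $|F|\le R+4-r/2$. Hence
$$G\le R+4-r/2+25\sqrt r<R-2.\qquad\square$$

We can now finish the proof of the theorem. Consider a pattern in the maximum of Lemma 3.

If it is constant, then averaging the square of (4) over $\varepsilon$ and both signs gives $k+r^2\le\Delta^2$. So $k\le j$, and $\mathbf E\,h_{n-k}(\ell)\le H_{n-k}\le H_{n-j}$.

If it is not constant, then Lemma 4 gives $R\ge r+1$. So $\Delta\ge\Delta_0$, and $G(\ell)<R-2<j-1$. But $H_{n-j}=h_{n-j}(t)$ with $t\in\{0,1\}$, and $j-t^2\ge j-1$. By (2), $\mathbf E\,h_{n-k}(\ell)<H_{n-j}$ for large $n$.

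Since $\mathcal L$ is finite, $p_d(n,\Delta)\le H_{n-j}$ for all $n\ge n_0(\Delta)$. $\blacksquare$

The case $j=0$ is the theorem of Tao and Vu [15], now with a threshold that does not depend on the dimension.

**Corollary 1.** *If $\Delta^2<r^2+1$ and $n\ge n_0(\Delta)$, then $p_d(n,\Delta)=2^{-n}S(n,s)$ for every $d$.*

## 3. Related remarks

Lemma 3 holds for every $\Delta\ge1$ and every dimension. It shows that, for large $n$, the maximum is always attained with all but boundedly many of the vectors equal. In low dimensions there may be no room for $j$ further orthogonal vectors, and the best choice of the exceptional vectors changes. In the plane, the original setting of Littlewood and Offord, they come from the sides of an inscribed polygon.

**Corollary 2.** *Let $\Delta\ge1$, and suppose that $\Delta^2<r^2+r+1$ or that $\Delta\le r+1-9r^{-1/3}$. Then for $n\ge n_0(\Delta)$,*
$$p_2(n,\Delta)=2^{j'-n}S(n-j',s),\qquad\text{where }j'=\Bigl\lfloor\frac{\arccos(r/\Delta)}{\arcsin(1/\Delta)}\Bigr\rfloor.$$

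*Proof.* We first show that a constant pattern of dimension $k$ is feasible in the plane exactly when $k\le j'$, that is, when
$$\arcsin(r/\Delta)+k\arcsin(1/\Delta)\le\pi/2.\tag{13}$$
For generators of equal length the corresponding fact is known [1, 2]. We use a turning-angle argument of the classical kind for closed curves in a disc.

Feasibility puts the polygon $[-ra,ra]+\sum[-v_i,v_i]$ in a disc of radius $\Delta$. Regard it as having $2k+2$ sides, possibly with zero exterior angles, and rescale the disc to the unit disc. If a side from $P$ to $Q$ has length $2h$ and unit direction $e$, then
$$2\arcsin h\le\arcsin\langle Q,e\rangle-\arcsin\langle P,e\rangle,$$
because $\sin x-\sin x'\le2\sin\frac{x-x'}2$ for $-\frac\pi2\le x'\le x\le\frac\pi2$. For $|P|\le1$, the function $e\mapsto\arcsin\langle P,e\rangle$ is $1$-Lipschitz in arc length on the unit circle. Summing over the sides and regrouping by vertices, we find that $\sum2\arcsin h$ is at most the sum $2\pi$ of the exterior angles. This gives (13).

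Conversely, given (13), equality holds for some radius in $[r,\Delta]$. Inscribe consecutive chords of lengths $2r,2,\dots,2$ in a semicircle of that radius, and reflect them in the center. The resulting polygon realizes the constant pattern.

By Lemmas 3 and 4, it remains to show that $G<j'-1$ for every nonconstant reduced pattern feasible in the plane, when $R\ge r+1$ and $\delta:=s-\Delta\ge9r^{-1/3}$. By convexity,
$$\arccos(r/\Delta)=\arcsin(\sqrt R/\Delta)\ge\sqrt R\,\arcsin(1/\Delta).$$
So $j'>\sqrt R-1$, and it suffices to prove $G<\sqrt R-2$.

Use the notation of Lemma 4. The $w_i$ and $W$ are now real numbers. By (7), $|z|\le1-\delta$, and hence $\alpha_i\le1-\delta$. Put $\omega_i=(1-\alpha_i^2)^{1/2}\ge\sqrt\delta$ and $V=\sum\alpha_i^2$. Then $\omega_i-\omega_i^2\ge\frac12\sqrt\delta\,\alpha_i^2$. By (11) and Bessel's inequality for $z$,
$$G\le\sum\omega_i^2+2\sqrt V\le\sum\omega_i-\tfrac12\sqrt\delta\,V+2\sqrt V\le\sum\omega_i+\frac2{\sqrt\delta}.$$

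Take a direction $i$ with edges of both kinds. By (8), $\alpha_i$ and $\beta_i$ are both at most $1-\delta$, so both are at least $\delta$. Every edge in this direction therefore has an end with $|z|\ge\delta$, and there $|W|\le\sqrt R-r\delta/\sqrt R$.

Let $\sigma=\sum_{\nu\ne i}|w_\nu|$. Comparing two edges on which the other directions contribute $\sigma$ and $-\sigma$ to $W$, we get
$$\sigma-|w_i|\le\sqrt R-r\delta/\sqrt R,\qquad\sigma+|w_i|\le\sqrt R.$$
Hence $\sigma\le\sqrt R-\delta\sqrt r/4$. By (9), $\sum_\nu\omega_\nu\le1+(1+\frac1{2r})\sigma\le\sigma+2$. Since $\delta^{3/2}\sqrt r\ge27$ and $\delta\le1$, we conclude that
$$G\le\sqrt R+2-\frac{\delta\sqrt r}4+\frac2{\sqrt\delta}<\sqrt R-2.\qquad\square$$

Finally, Theorem 1 does not extend to all radii. For $r=1$, a nonconstant pattern can win.

**Corollary 3.** *Let $1.998\le\Delta<2$, so that $j=2$. For $d\ge4$ and all large even $n$,*
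$$p_d(n,\Delta)>2^{2-n}S(n-2,2).$$

*Proof.* Let $\ell(\varepsilon)=\varepsilon_2+\varepsilon_3$ on $\{\pm1\}^3$, except that $\ell(1,-1,-1)=0$. Take $a=e_1$ and
$$v_1=\bigl(\tfrac12,0,0,\tfrac{\sqrt3}2\bigr),\qquad v_2=(0.98,0.2,0,0),\qquad v_3=(0.98,0,0.2,0),$$
with $c=(0.97,0.1,0.1,0.1)-v_1$. The table gives the larger of the two squared norms in (4), to four decimal places.

| | $\varepsilon_2+\varepsilon_3=2$ | $\varepsilon_2+\varepsilon_3=0$ | $\varepsilon_2+\varepsilon_3=-2$ |
|---|---|---|---|
| $\varepsilon_1=1$ | $3.9149$ | $3.9909$ | $3.9901$ |
| $\varepsilon_1=-1$ | $3.9885$ | $3.8245$ | $3.7037$ |

All entries are below $3.992<1.998^2$, so $\ell$ is feasible. It has the required parity for even $n$, and its gain is $3-\frac{12}8=\frac32$. For even $n$ we have $H_{n-2}=h_{n-2}(1)$, which corresponds to gain $1$. The result follows from (2) and the construction at the start of the proof of Lemma 3. $\square$

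In Hilbert space, the radii left open are those below $\Delta_0$ with $R\ge r+1$. We do not know whether the formula of Theorem 1 fails for any $\Delta\ge2$.

## References

1. G. Ambrus and F. Grundbacher, *Large signed sums and the polarization constant of convex bodies*, arXiv:2502.13752.
2. G. Ambrus and S. Nietert, *Polarization, sign sequences and isotropic vector systems*, Pacific J. Math. **303** (2019), 385–399.
3. P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. **51** (1945), 898–902.
4. P. Frankl and Z. Füredi, *Solution of the Littlewood–Offord problem in high dimensions*, Ann. of Math. (2) **128** (1988), 259–270.
5. J. R. Griggs, *The Littlewood–Offord problem: tightest packing and an M-part Sperner theorem*, European J. Combin. **1** (1980), 225–234.
6. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. **8** (1977), 197–211.
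7. G. O. H. Katona, *On a conjecture of Erdős and a stronger form of Sperner's theorem*, Studia Sci. Math. Hungar. **1** (1966), 59–63.
8. D. J. Kleitman, *On a lemma of Littlewood and Offord on the distribution of certain sums*, Math. Z. **90** (1965), 251–259.
9. D. J. Kleitman, *On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors*, Adv. Math. **5** (1970), 155–157.
10. D. J. Kleitman, *Some new results on the Littlewood–Offord problem*, J. Combin. Theory Ser. A **20** (1976), 89–113.
11. J. E. Littlewood and A. C. Offord, *On the number of real roots of a random algebraic equation. III*, Mat. Sb. **12** (1943), 277–286.
12. D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory **1** (1966), 299.
13. H. H. Nguyen and V. H. Vu, *Small ball probability, inverse theorems, and applications*, Erdős Centennial, Bolyai Soc. Math. Stud. **25**, 2013; arXiv:1301.0019.
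14. M. Talagrand, *A new look at independence*, Ann. Probab. **24** (1996), 1–34.
15. T. Tao and V. Vu, *The Littlewood–Offord problem in high dimensions and a conjecture of Frankl and Füredi*, Combinatorica **32** (2012), 363–372.
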